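\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Generalized Umemura series and the general solution of the Painlev\'e VI equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bbb}{{\bf b}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\UU}{{\cal U}}
\newcommand{\TT}{{\cal T}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\qed}{\hfill$\square$\medskip}
\numberwithin{equation}{section}
\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
We extend the generalized Umemura polynomials of Kirillov and Taneda to convergent series in which all four parameters of the Painlev\'e $VI$ equation are arbitrary. We prove a Toda--type recurrence relation in each parameter. The Kirillov--Taneda recurrence is a terminating case, and its ``unwanted term'' is controlled by a single weight. For the right value of this weight the term disappears, and the series is the $\tau$--function of the general solution of Painlev\'e $VI$. It converges on the whole universal cover of $\C\setminus[0,1]$. Finally, we deduce a combinatorial formula for all of Masuda's Umemura polynomials with two discrete parameters.
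\end{abstract}

\section{Introduction}

The Painlev\'e $VI$ equation
\begin{align}
\frac{d^2q}{dt^2}={}&\frac12\left(\frac1q+\frac1{q-1}+\frac1{q-t}\right)\left(\frac{dq}{dt}\right)^2
-\left(\frac1t+\frac1{t-1}+\frac1{q-t}\right)\frac{dq}{dt}\nonumber\\
&+\frac{q(q-1)(q-t)}{t^2(t-1)^2}
\left(\alpha+\beta\frac t{q^2}+\gamma\frac{t-1}{(q-1)^2}+\delta\frac{t(t-1)}{(q-t)^2}\right)\label{PVI}
\end{align}
has algebraic solutions whose $\tau$--functions are, up to elementary factors, the polynomials of Umemura \cite{U}. Noumi, Okada, Okamoto and Umemura \cite{NOOU} conjectured an expansion of these polynomials over the subsets of a finite set. It was proved by Taneda and by Kirillov, see \cite{KT}. Kirillov and Taneda also introduced more general sums $U_{n,m}(z,w;a,b)$, and their main result \cite[Theorem 1]{KT} is a recurrence relation in $m$. This relation differs from the Toda equation by an ``unwanted term'' proportional to $ab(a-b)$. For $n\ge1$ it therefore leads to solutions of \eqref{PVI} only on three lines in the $(a,b)$--plane.

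Masuda \cite{M} later found a determinant formula for a family of algebraic solutions with two discrete parameters. Noumi \cite{N} has conjectured a combinatorial formula for Umemura polynomials with two discrete parameters. For the general solution of \eqref{PVI} there is the conformal block series of Gamayun, Iorgov and Lisovyy \cite{GIL}, which Gavrylenko and Lisovyy \cite{GL} derived from a Fredholm determinant with a $2\times2$ matrix kernel.

In this paper we show that the Kirillov--Taneda sum, once it is allowed to be infinite, describes the general solution as well. We replace the finite index set by four arithmetic progressions and obtain a scalar determinant of Cauchy type, the generalized Umemura series. Theorem 1 is a recurrence relation for this series in each of the four parameters of \eqref{PVI}, and it contains the theorem of \cite{KT}. Theorem 2 says that when the unwanted term is removed, the series is a $\tau$--function with two free constants of integration. It also says that every solution with the generic type of expansion at $t=\infty$ is obtained. Theorem 3 returns to the polynomials. After one factor in the definition of $U_{n,m}$ is changed, they satisfy the Toda equation and solve Painlev\'e $VI$ for all $n,m,a,b$, and they coincide with Masuda's polynomials. Without this change they generically do not solve it.

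The main tool is the residue calculation of Lemma \ref{poles}. It develops the partial fraction identity of \cite[Lemma 2]{KT}, with the auxiliary variable kept free to the end. The sums themselves are multi--soliton $\tau$--functions, as in \cite{DK}, and \eqref{res} below is the classical residue relation for their wave functions. Related ideas appear in the difference--differential Lax pairs for Painlev\'e $VI$ of \cite{A,OR} and in the Hankel determinants of \cite{B}.

\section{Painlev\'e $VI$}

\subsection{The Painlev\'e--Okamoto equation}

For $\bbb=(b_1,b_2,b_3,b_4)\in\C^4$ put $\varpi=b_1b_2b_3b_4$, and let $e_k$ be the $k$-th elementary symmetric function of $b_1^2,\dots,b_4^2$. Okamoto \cite{O} writes \eqref{PVI} as a Hamiltonian system with parameters $\bbb$ and Hamiltonian $H$. He shows that along a solution the function
$$h=t(t-1)H+(b_1b_3+b_1b_4+b_3b_4)t-\tfrac12\sum_{i<j}b_ib_j$$
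satisfies the equation $E_{VI}(\bbb)$:
\begin{equation}\label{EVI}
h'\,[t(t-1)h'']^2+[h'Z+\varpi]^2=\prod_{k=1}^4(h'+b_k^2),\qquad Z:=2h-(2t-1)h'.
\end{equation}
Here $'=d/dt$. Conversely, a solution of \eqref{EVI} with $h''\not\equiv0$ determines a solution of the Hamiltonian system.

Suppose $h''\not\equiv0$. Dividing \eqref{EVI} by $h'$, differentiating, and dividing by $h''$, we obtain
\begin{equation}\label{third}
2t(t-1)\bigl(t(t-1)h''\bigr)'+Z^2-2(2t-1)(h'Z+\varpi)=3h'^2+2e_1h'+e_2 .
\end{equation}
Note that $e_3$ does not occur in \eqref{third}.

We shall need one standard symmetry \cite{O}. Suppose that ${\sf h}$ solves $E_{VI}$ with parameters $\frac12(\theta_0+\theta_1,\theta_0-\theta_1,\theta_t+\theta_\infty,\theta_t-\theta_\infty)$. Then
\begin{equation}\label{sym}
(1-t)\,{\sf h}\Bigl(\frac t{t-1}\Bigr)-\frac{e_1t}4
\end{equation}
solves $E_{VI}$ with $\theta_1$ and $\theta_\infty$ exchanged.

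\subsection{Variables}

As in \cite{KT}, let $z=\sinh(x/2)$ and $w=\cosh(x/2)$. Put
$$u=\frac zw,\qquad t=\frac{(1+u)^2}{4u},\qquad \dot f=u\frac{df}{du}.$$
The map $u\mapsto t$ sends $0<|u|<1$ conformally onto $\C\setminus[0,1]$. We have $1-u^2=w^{-2}$, $e^{2x}=t/(t-1)$, and
\begin{equation}\label{var}
\begin{gathered}
u+u^{-1}=2(2t-1),\qquad (u-u^{-1})^2=16t(t-1)=(zw)^{-2},\\
\dot f=\tfrac14(u-u^{-1})f',\qquad t(t-1)f'=\tfrac14(u-u^{-1})\dot f=-\tfrac12\,df/dx .
\end{gathered}
\end{equation}

\subsection{Generalized Umemura polynomials}

Write $|I|$ for the sum of the elements of a finite set $I$. For $n,m\ge0$ let $[n;m]=\{1,\dots,n,n+2,\dots,n+2m\}$, and for $I\subset[n;m]$ put
$$d(I)=\prod_{i\in I,\ j\in[n;m]\setminus I}\left|\frac{i+j}{i-j}\right|,\qquad
c(I)=\sum_{i\in I,\ i>n}\frac{i-n}2 .$$
Let $a=-4b_1^2$, $b=-4b_2^2$, $\bar a_j=a+(j-1)^2$ and $\bar b_j=b+(j-1)^2$. Given two numbers $A_1,B_1$, put $A_0=B_0=1$, and $A_j=\bar a_jA_{j-2}$, $B_j=\bar b_jB_{j-2}$ for $j\ge2$. Define
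\begin{equation}\label{poly}
\UU_{n,m}=\sum_{I\subset[n;m]}(-1)^{c(I)}d(I)\prod_{i\in I}A_iz^i\prod_{j\in[n;m]\setminus I}B_jw^j .
\end{equation}

\begin{Definition}
The polynomial $U_{n,m}$ of {\rm\cite{KT}} is $\UU_{n,m}$ with $(A_1,B_1)=(a,b)$. We write $\widehat U_{n,m}$ for $\UU_{n,m}$ with $(A_1,B_1)=(2b_1,2b_2)$.
\end{Definition}

For $n=0$ both are Umemura's polynomials. For a function $U$ of $x$ put $D_x^2U\circ U=2(UU_{xx}-U_x^2)$ and
\begin{gather*}
\TT_j(U)=(\bar b_jw^2-\bar a_jz^2)U^2+8z^2w^2D_x^2U\circ U,\\
h[U]=t(t-1)\bigl(\log(z^{b_2^2}w^{b_1^2}U)\bigr)'.
\end{gather*}
By \eqref{var} we have $h[U]'=4z^2w^2\,\partial_x^2\log(z^{b_2^2}w^{b_1^2}U)$, and hence
\begin{equation}\label{Th}
\TT_j(U)=\bigl(4h[U]'+(j-1)^2\bigr)U^2 .
\end{equation}
The main theorem of \cite{KT} reads
\begin{equation}\label{KT}
U_{n,m-1}U_{n,m+1}=\TT_{n+2m+2}(U_{n,m})-\frac{4ab(a-b)}{(n+2m+1)^2}z^2w^2\bigl(U^{(1)}_{n,m}\bigr)^2,
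\end{equation}
where $U^{(1)}_{n,m}$ is an auxiliary sum over the subsets containing $1$.

\section{Generalized Umemura series}

Fix $\bbb\in\C^4$, $\kappa\in\C$, and $\nu=2\sigma\in\C\setminus\Z$. Put
$$F(s)=\prod_{k=1}^4(s^2-4b_k^2),\qquad R(s)=s^2-\nu^2,\qquad
\widetilde R(s)=\frac{F(s)}{s^2(s^2-1)(s^2-\nu^2)} .$$
Fix also two numbers $\eta_+,\eta_-$ such that
\begin{equation}\label{eta}
4\nu^4(1-\nu^2)\,\eta_+\eta_-=F(\nu).
\end{equation}
Our index set is
$$\Lambda=\{1,2,1+\nu,1-\nu\}+\{0,2,4,\dots\}.$$
The four progressions are disjoint, and $|\lambda+\mu|$ is bounded away from $0$ for $\lambda,\mu\in\Lambda$. Define weights $r_\lambda$, $\lambda\in\Lambda$, by
\begin{equation}\label{r}
r_1=-\frac{16\kappa\varpi}{\nu^2},\quad r_2=\frac{F(1)}{2(1-\nu^2)^2},\quad r_{1\pm\nu}=\eta_\pm,\quad
r_{\lambda+2}=\frac{\widetilde R(\lambda+1)}{R(\lambda+1)}\,r_\lambda .
\end{equation}

\begin{Definition}
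The generalized Umemura series is the following sum over all finite subsets $I\subset\Lambda$:
\begin{equation}\label{tau}
\tau=\sum_I\omega_I,\qquad
\omega_I=\prod_{\lambda\in I}\frac{r_\lambda u^\lambda}{2\lambda}
\prod_{\{\lambda,\mu\}\subset I}\left(\frac{\lambda-\mu}{\lambda+\mu}\right)^2,
\end{equation}
where the last product is over two--element subsets. We also put
\begin{gather}
\psi(s)=\sum_I\omega_I\prod_{\lambda\in I}\frac{s+\lambda}{s-\lambda},\nonumber\\
h=t(t-1)\Bigl(\log\bigl(u^{\sigma^2}(1-u^2)^{1/8-e_1/2}\,\tau\bigr)\Bigr)'.\label{h}
\end{gather}
\end{Definition}

With $C=1+\nu^2-4e_1$, formula \eqref{h} is the same as
\begin{equation}\label{h2}
16h=4(u-u^{-1})\,\dot\tau/\tau+Cu-\nu^2u^{-1}.
\end{equation}

\begin{Lemma}\label{conv}
We have
$$\tau=\det\left(\delta_{\lambda\mu}+\frac{r_\lambda u^\lambda}{\lambda+\mu}\right)_{\lambda,\mu\in\Lambda},$$
the determinant being understood as the sum of the principal minors of its second term. The series $\tau$, and $\psi(s)$ for $s\notin\Lambda$, converge absolutely on the universal cover of $0<|u|<1$. The convergence is locally uniform in $u$ and in the parameters, and $\tau\not\equiv0$.
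\end{Lemma}

{\bf Proof.} By Cauchy's identity, $\omega_I=\det\bigl(r_\lambda u^\lambda/(\lambda+\mu)\bigr)_{\lambda,\mu\in I}$. Since $\widetilde R/R=1+O(s^{-2})$, the weights are bounded. Let $\epsilon>0$ be a lower bound for $|\lambda+\mu|$. Hadamard's inequality gives
$$\sum_{\#I=N}|\omega_I|\le\frac{N^{N/2}}{N!}\Bigl(\epsilon^{-1}\sum_\lambda|r_\lambda u^\lambda|\Bigr)^N,$$
which is summable in $N$. The series $\psi(s)$ has the same form, with the bounded weights $r_\lambda(s+\lambda)/(s-\lambda)$.

Let $I_0=\{\lambda:r_\lambda\ne0,\ \re\lambda<0\}$. The set $\Lambda$ has at most one point on the imaginary axis, and that point is not $0$. Hence the leading terms of $\tau$ as $u\to0^+$ are $\omega_{I_0}\neq0$ and at most one other term, with a different exponent. So $\tau\not\equiv0$. \qed

The polynomials \eqref{poly} are a terminating case of \eqref{tau}.

\begin{Lemma}\label{term}
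Let $S=[n;m]$, $D=|S|$ and $B_S=\prod_{j\in S}B_j$. Suppose that $2b_2\notin\Z$ and $b_1B_1\ne0$, and take
$$b_3=-\frac n2,\quad b_4=\frac{n+2m+1}2,\quad\sigma=b_2,\quad\eta_\pm=0,\quad\kappa=\frac{A_1b_2}{B_1b_1}.$$
Then $\UU_{n,m}=B_Sw^D\tau$ and $h[\UU_{n,m}]=h$.
\end{Lemma}

{\bf Proof.} Condition \eqref{eta} holds because $F(2b_2)=0$. Put $P(s)=\prod_{i\in S}\frac{i+s}{i-s}$, and for $j\ge1$ let
$$\tilde r_j=(-1)^j\,\frac{A_j}{B_j}\Res_{s=j}P(s).$$
This vanishes for $j\notin S$. For $j\in S$, exactly $j-1-c(\{j\})$ elements of $S$ are smaller than $j$, so that $\tilde r_j=2j(-1)^{c(\{j\})}d(\{j\})A_j/B_j$. Moreover
$$d(I)=\prod_{i\in I}d(\{i\})\prod_{\{i,j\}\subset I}\left(\frac{i-j}{i+j}\right)^2 .$$
Therefore $\UU_{n,m}/(B_Sw^D)$ is the sum \eqref{tau} formed with the weights $\tilde r_j$. We must check that $\tilde r_j=r_j$.

A telescoping product gives
$$P(s+1)=\frac{(s^2-4b_3^2)(s^2-4b_4^2)}{s^2(s^2-1)}\,P(s-1).$$
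The residue at $s=j+1$ shows that the $\tilde r_j$ satisfy the recurrence in \eqref{r}. The residue at $s=1$, together with $P(0)=1$, gives $\tilde r_2=r_2$. Next multiply by $P(1-s)=1/P(s-1)$ and compare the coefficients of $s^{-2}$ at $s=0$. This gives $(\Res_{s=1}P)^2=n^2(n+2m+1)^2$. For $n\ge1$ the residue equals $-2d(\{1\})<0$, so
\begin{equation}\label{d1}
2d(\{1\})=n(n+2m+1).
\end{equation}
Thus $\tilde r_1=n(n+2m+1)A_1/B_1=r_1$, which also holds for $n=0$. The formula for $h$ follows from $e_1=b_1^2+b_2^2+D+\frac14$. \qed

\section{Main result}

Suppose that $b_k^2\ne\sigma^2$, and let $\varepsilon=\pm1$. We denote by $\tau_k^\varepsilon$ the series obtained from $\tau$ by the substitution
\begin{equation}\label{shift}
b_k\mapsto b_k+\varepsilon,\qquad
\eta_\pm\mapsto\eta_\pm\,\frac{1+\varepsilon b_k\pm\sigma}{\varepsilon b_k\mp\sigma},
\end{equation}
with all other data unchanged. This substitution preserves \eqref{eta}.

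\begin{Theorem}
For each $k\in\{1,2,3,4\}$ with $b_k^2\ne\sigma^2$,
\begin{equation}\label{toda}
(b_k^2-\sigma^2)\,\tau_k^{+}\tau_k^{-}=(1-u^2)(h'+b_k^2)\,\tau^2
+\frac{4(\kappa^2-1)}{\sigma^2}\Bigl(\prod_{l\ne k}b_l^2\Bigr)u^2\psi(-1)^2 .
\end{equation}
\end{Theorem}

Call a formal series $-\sigma^2t+\sum_\gamma c_\gamma t^\gamma$ \emph{admissible} if its exponents $\gamma\in\C$ satisfy $\re\gamma<1$, and only finitely many of them lie in any right half--plane.

\begin{Theorem}
Let $\kappa=1$.
\begin{description}
\item[(i)] For all $\bbb\in\C^4$, $\nu\notin\Z$ and $\eta_\pm$ satisfying \eqref{eta}, the function \eqref{h} is a solution of $E_{VI}(\bbb)$.
\item[(ii)] Let $|\re\nu|<1$ and $\nu\neq0$. Every admissible series with nonzero second derivative that solves $E_{VI}(\bbb)$ is the expansion of \eqref{h} at $t=\infty$, for exactly one pair $\eta_\pm$ satisfying \eqref{eta}.
\item[(iii)] Let $\nu\notin\Z$ be arbitrary. If an admissible series with integer exponents and nonzero second derivative solves $E_{VI}(\bbb)$, then $F(\nu)=0$, and the series is the expansion of \eqref{h} with $\eta_\pm=0$.
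\end{description}
\end{Theorem}

For any constant $c$, only finitely many $I$ have $\re|I|\le c$. We may therefore regard $\psi$ as a series in complex powers of $u$ whose coefficients are rational functions of $s$. Poles, residues and expansions at $s=\infty$ are always taken coefficientwise. By Lemma \ref{conv}, the identities obtained in this way are also identities between analytic functions.

Put $\varphi(s)=\dot\psi(s)-\frac s2\psi(s)$. For $f,g\in\{\psi,\varphi\}$ define
\begin{align*}
W_{f,g}(s)&=f(s)g(-s)-f(-s)g(s),\\
[f,g](s)&=u^{-1}R(s)f(1+s)g(1-s)-u\widetilde R(s)f(-1-s)g(s-1).
\end{align*}
Directly from the definitions,
\begin{equation}\label{rules}
[f,g](-s)=[g,f](s),\qquad u\frac{d}{du}[\psi,\psi]=[\varphi,\psi]+[\psi,\varphi].
\end{equation}

\begin{Lemma}\label{poles}
We have $W_{\psi,\varphi}(s)=s\tau^2$. The bracket $[f,g]$ has no finite pole other than $s=0$, and near that point
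\begin{equation}\label{pp}
[f,g](s)=\frac{(\kappa^2-1)F(0)}{\nu^2s^2}\,u\,f(-1-s)g(s-1)+\frac{\nu^2r_1W_{f,g}(1)}s+O(1).
\end{equation}
\end{Lemma}

{\bf Proof.} The poles of $\psi$ are simple and lie in $\Lambda$. For $\lambda\notin J$ we have
$$\omega_{J\cup\{\lambda\}}=\frac{r_\lambda u^\lambda}{2\lambda}\,\omega_J\prod_{\mu\in J}\left(\frac{\lambda-\mu}{\lambda+\mu}\right)^2 ,$$
while the sets containing $\lambda$ contribute nothing to $\psi(-\lambda)$. This gives, for $f=\psi$,
\begin{equation}\label{res}
\Res_{s=\lambda}f(s)=r_\lambda u^\lambda f(-\lambda),\qquad\lambda\in\Lambda .
\end{equation}
Differentiating in $u$, we see that \eqref{res} also holds for $f=\varphi$. Hence the odd function $W_{\psi,\varphi}$ has no poles. It equals $s\tau^2+O(1)$ at infinity, so it is $s\tau^2$.

Since $\Lambda-1=\{0,1,\nu,-\nu\}\cup(\Lambda+1)$, the poles of $[f,g]$ lie among $0,\pm1,\pm\nu$ and $\pm(\Lambda+1)$. Except at $0$ they are simple. By \eqref{rules} it suffices to treat one point of each pair $\pm s$. Using \eqref{res}, we find the following residues:
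\begin{align*}
s=\lambda+1:&\quad u^{\lambda+1}f(-\lambda-2)g(-\lambda)\bigl\{R(\lambda+1)r_{\lambda+2}-\widetilde R(\lambda+1)r_\lambda\bigr\},\\
s=1:&\quad u\,f(-2)g(0)\Bigl\{(1-\nu^2)r_2-\frac{F(1)}{2(1-\nu^2)}\Bigr\},\\
s=\nu:&\quad u\,f(-1-\nu)g(\nu-1)\Bigl\{-2\nu\eta_+\eta_-+\frac{F(\nu)}{2\nu^3(1-\nu^2)}\Bigr\}.
\end{align*}
All of them vanish by \eqref{eta} and \eqref{r}.

Near $s=0$ write $f(1+s)=r_1uf(-1-s)/s+\hat f(s)$, and define $\hat g$ in the same way. By \eqref{res}, $\hat f$ and $\hat g$ are regular at $0$. Also $W_{f,g}(1)=\hat f(0)g(-1)-f(-1)\hat g(0)$. Substitution gives
$$[f,g](s)=-u\Bigl(\frac{r_1^2R(s)}{s^2}+\widetilde R(s)\Bigr)f(-1-s)g(s-1)+\frac{\nu^2r_1W_{f,g}(1)}s+O(1).$$
The function in large parentheses is even, with principal part $(F(0)-\nu^4r_1^2)/(\nu^2s^2)$. Since $\nu^4r_1^2=\kappa^2F(0)$, we obtain \eqref{pp}. \qed

\begin{Lemma}\label{master}
For every $\kappa$,
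\begin{equation}\label{E}
[\psi,\psi]=(u^{-1}-u)(s^2+4h')\,\tau^2+\frac{(\kappa^2-1)F(0)}{\nu^2s^2}\,u\,\psi(-1)^2 .
\end{equation}
For $\kappa=1$, the difference $G=[\varphi,\psi]-[\psi,\varphi]$ is
\begin{equation}\label{G}
G=\Bigl(-2(2t-1)s^3-16hs+\frac{32\varpi}s\Bigr)\tau^2 .
\end{equation}
\end{Lemma}

{\bf Proof.} The function $[\psi,\psi]$ is even and $G$ is odd. By Lemma \ref{poles}, their only finite pole is $s=0$, and the principal parts there are the ones stated. For $G$ the residue is $-2\nu^2r_1\tau^2=32\varpi\tau^2$. It remains to find the polynomial parts at infinity.

For two finite subsets $I,J\subset\Lambda$ put $\Delta=|I|-|J|$, $\Sigma=|I|+|J|$ and
$$\Theta_\pm=\prod_{\lambda\in I}\frac{\pm(1+s)+\lambda}{\pm(1+s)-\lambda}
\prod_{\mu\in J}\frac{\pm(1-s)+\mu}{\pm(1-s)-\mu}.$$
Then
\begin{align*}
[\psi,\psi]&=\sum_{I,J}\omega_I\omega_J\bigl\{u^{-1}R\,\Theta_+-u\widetilde R\,\Theta_-\bigr\},\\
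G&=\sum_{I,J}\omega_I\omega_J\bigl\{u^{-1}R\,(\Delta-s)\Theta_+-u\widetilde R\,(\Delta+s)\Theta_-\bigr\}.
\end{align*}
We have $\widetilde R=s^2+C+O(s^{-2})$. From $\log\frac{s+\lambda}{s-\lambda}=2\lambda/s+O(s^{-3})$ we get
\begin{gather*}
\Theta_\pm=1\pm\frac{2\Delta}s+\frac{2\Delta^2\mp2\Sigma}{s^2}+O(s^{-3}),\\
(\Delta\mp s)\Theta_\pm=\mp s-\Delta+\frac{2\Sigma}s+O(s^{-2}).
\end{gather*}
The sums of $1,\Delta,\Sigma,\Delta^2$ against $\omega_I\omega_J$ are $\tau^2$, $0$, $2\tau\dot\tau$ and $2(\tau\ddot\tau-\dot\tau^2)$ respectively. With $L=\log\tau$, the polynomial parts of $[\psi,\psi]$ and $G$ are therefore
\begin{gather*}
\tau^2\bigl\{(u^{-1}-u)(s^2+4\ddot L)-4(u+u^{-1})\dot L-Cu-\nu^2u^{-1}\bigr\},\\
\tau^2\bigl\{-(u+u^{-1})s^3-\bigl(4(u-u^{-1})\dot L+Cu-\nu^2u^{-1}\bigr)s\bigr\}.
\end{gather*}
By \eqref{h2} these are $\tau^2\{(u^{-1}-u)s^2-16\dot h\}$ and $\tau^2\{-(u+u^{-1})s^3-16hs\}$. Now apply \eqref{var}. \qed

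{\bf Proof of Theorem 1.} First suppose that $2b_k\notin\Z\cup(\Z\pm\nu)$. Let $s=1+2\varepsilon b_k$, so that $(s-1)^2=4b_k^2$ and $(s+1)^2=4(b_k+\varepsilon)^2$. The series $\psi(s)$ is obtained from $\tau$ by multiplying each $r_\lambda$ by $(s+\lambda)/(s-\lambda)$. This multiplies $r_1$, $r_2$ and the ratio $r_{\lambda+2}/r_\lambda$ by
$$\frac{b_k+\varepsilon}{b_k},\qquad\frac{(s+1)^2-1}{(s-1)^2-1},\qquad\frac{(s+1)^2-(\lambda+1)^2}{(s-1)^2-(\lambda+1)^2}$$
respectively, and it changes $\eta_\pm$ as in \eqref{shift}. Comparing with \eqref{r}, we see that $\psi(1+2\varepsilon b_k)=\tau_k^\varepsilon$. Since $\widetilde R(2b_k)=0$,
$$u\,[\psi,\psi](2b_k)=4(b_k^2-\sigma^2)\tau_k^+\tau_k^- .$$
Together with \eqref{E} and $F(0)=256\varpi^2$, this proves \eqref{toda}. The remaining values of $b_k$ follow by continuity, with $\eta_+$ and $\eta_-/(b_k^2-\sigma^2)$ held fixed. \qed

{\bf Proof of Theorem 2.} (i) The matrix of the four brackets factors as
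$$\begin{pmatrix}\psi(1+s)&\psi(-1-s)\\ \varphi(1+s)&\varphi(-1-s)\end{pmatrix}
\begin{pmatrix}u^{-1}R&0\\0&-u\widetilde R\end{pmatrix}
\begin{pmatrix}\psi(1-s)&\varphi(1-s)\\ \psi(s-1)&\varphi(s-1)\end{pmatrix}.$$
By Lemma \ref{poles}, its determinant is $-R\widetilde R\,(1-s^2)\tau^4=F(s)\tau^4/s^2$. Using \eqref{rules}, we can write this as
\begin{equation}\label{det}
4s^2[\psi,\psi][\varphi,\varphi]-s^2\Bigl(u\frac d{du}[\psi,\psi]\Bigr)^2+(sG)^2=4F(s)\tau^4 .
\end{equation}
The bracket $[\varphi,\varphi]$ is even, and by \eqref{pp} it has no pole. It is thus a polynomial in $s$ of degree at most $4$. Its coefficients are convergent series, as one sees by interpolation at five points. So \eqref{det} is an identity between polynomials in $s$ with analytic coefficients, and we may put $s^2=-4h'$ in it. For this value, \eqref{E}, \eqref{G} and \eqref{var} give
\begin{gather*}
[\psi,\psi]=0,\qquad u\frac d{du}[\psi,\psi]=-16t(t-1)h''\tau^2,\\
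sG=32(h'Z+\varpi)\tau^2,\qquad F(s)=256\prod_k(h'+b_k^2).
\end{gather*}
After division by $1024\tau^4$, equation \eqref{det} becomes \eqref{EVI}.

(ii) and (iii). Suppose that two admissible series with the same $\sigma^2$ satisfy \eqref{third}. Let $ct^\gamma$ be a term of their difference with $\re\gamma$ maximal. For an admissible series, all exponents of $Z$ have real part less than $1$. Subtracting the two equations, we therefore find that the coefficient of $t^{\gamma+1}$ is
$$c\,\{2\gamma^2(\gamma-1)+8\sigma^2(1-\gamma)\}=2c(\gamma-1)(\gamma^2-\nu^2).$$
Hence $\gamma=\pm\nu$. So an admissible solution of \eqref{third} is determined by its coefficients of $t^\nu$ and $t^{-\nu}$.

Now take an arbitrary pair $(\eta_+,\eta_-)\in\C^2$. There is a unique $\epsilon$ such that $F^*=F+\epsilon s^2$ satisfies \eqref{eta}. Choose parameters $\bbb^*$ with polynomial $F^*$ and with the same product $\varpi$. They also have the same $e_1$ and $e_2$. Let $h^*$ be the function \eqref{h} for $\bbb^*$; it depends on $\bbb^*$ only through $F^*$ and $\varpi$.

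Let $0\le\re\nu<1$; the case $-1<\re\nu\le0$ is symmetric. All elements of $\Lambda$ then have positive real part, so $h^*$ has an admissible expansion. The only elements of $\Lambda$ with real part less than $2$ are $1$ and $1\pm\nu$, and $r_1$ does not depend on $\eta_\pm$. By \eqref{h2}, the coefficients of $t^\nu$ and $t^{-\nu}$ in $h^*$ are
$$-\tfrac18\,4^\nu\eta_-\qquad\mbox{and}\qquad-\tfrac18\,4^{-\nu}\eta_++(\mbox{a polynomial in }\eta_-).$$
They take any prescribed pair of values for exactly one pair $\eta_\pm$. If $\eta_-\ne0$, then $h^*$ is not linear, so it satisfies \eqref{third} by (i). By analytic continuation in $(\nu,\eta_+,\eta_-)$, it satisfies \eqref{third} for all $\nu\notin\Z$ and all $\eta_\pm$.

Let $\tilde h$ be the given solution. In case (ii), choose $\eta_\pm$ so that the two coefficients of $h^*$ are those of $\tilde h$. In case (iii), choose $\eta_\pm=0$; then $h^*$ is admissible with integer exponents, and both coefficients vanish for both series. In either case $\tilde h=h^*$. This series solves both $E_{VI}(\bbb)$ and $E_{VI}(\bbb^*)$. Subtracting gives $\epsilon\tilde h'=0$, so $\epsilon=0$. \qed

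\begin{description}
\item[Remarks 1.] Theorem 1 contains \eqref{KT}. In the setting of Lemma \ref{term}, let $n,m\ge1$. The series $\tau_4^\pm$ correspond to $(n,m\pm1)$, and
$$\UU_{n,m+1}\,\UU_{n,m-1}=4(b_4^2-\sigma^2)B_S^2w^{2D+2}\,\tau_4^+\tau_4^- .$$
Multiply \eqref{toda} by $4B_S^2w^{2D+2}$ and use \eqref{Th} and \eqref{d1}. The result is
\begin{equation}\label{gen}
\UU_{n,m-1}\UU_{n,m+1}=\TT_{n+2m+2}(\UU_{n,m})+\frac{4(aB_1^2-bA_1^2)}{(n+2m+1)^2}z^2w^2\bigl(\UU^{(1)}_{n,m}\bigr)^2,
\end{equation}
where $\UU^{(1)}_{n,m}=d(\{1\})B_SB_1^{-1}w^{D-1}\psi(-1)$. For $(A_1,B_1)=(a,b)$ this last polynomial is $U^{(1)}_{n,m}$, taken with the factors $(1+i)/(1-i)$ used in the proof in \cite{KT}.
\item[2.] For $|\re\sigma|<\frac12$, the series of \cite[Theorem B]{GL} for the general solution gives an admissible expansion after the change $t\mapsto1/t$. By Theorem 2 (ii), these solutions are all of the form \eqref{h}. The series \eqref{tau} represents them on the whole universal cover of $\C\setminus[0,1]$. We do not treat the resonant case $2\sigma\in\Z$, which contains the logarithmic solutions.
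\item[3.] Up to a constant factor, $u$ is the $Sp(1)$ instanton parameter of \cite{HKS}. One may expect \eqref{tau} to be related to the $Sp(1)$ instanton sums studied there and in \cite{NZ}. We neither use nor prove such a relation.
\end{description}

For $\kappa=1$ the right side of \eqref{toda} is a linear function of $b_k^2$, with coefficients independent of $k$. This gives Hirota--Miwa equations for the general solution.

\begin{Corollary}
Let $\kappa=1$, and let $i,j,k$ be distinct indices such that none of $b_i^2,b_j^2,b_k^2$ equals $\sigma^2$. Then
$$\sum(b_j^2-b_k^2)(b_i^2-\sigma^2)\,\tau_i^+\tau_i^-=0,$$
where the sum is over the three cyclic permutations of $(i,j,k)$.
\end{Corollary}

We now return to the polynomials. Let $V_{M,N}(\xi;{\sf a},{\sf b})$, $M,N\ge0$, be the polynomials of Masuda \cite[Proposition 4.3]{M}.

\begin{Theorem}
\begin{description}
\item[(i)] For all $b_1,b_2$ and all $m\ge1$,
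\begin{align*}
\widehat U_{n,m-1}\widehat U_{n,m+1}&=\TT_{n+2m+2}(\widehat U_{n,m})\qquad(n\ge0),\\
\widehat U_{n-2,m+1}\widehat U_{n+2,m-1}&=\TT_{n+1}(\widehat U_{n,m})\qquad\qquad(n\ge2).
\end{align*}
\item[(ii)] For all $n,m\ge0$ and all $b_1,b_2$ with $\widehat U_{n,m}\not\equiv0$, the function $h[\widehat U_{n,m}]$ solves $E_{VI}\bigl(b_1,b_2,-\frac n2,\frac{n+2m+1}2\bigr)$.
\item[(iii)] Put $n=|N-M|$, $m=\min(M,N)$, $D=|[n;m]|$, and
$$b_1=\pm\Bigl({\sf b}+\frac{N-M}2\Bigr),\qquad b_2={\sf a}+\frac{M+N-1}2,$$
with the upper sign if $N\ge M$ and the lower sign otherwise. For generic ${\sf a},{\sf b}$, the polynomial $V_{M,N}(e^x;{\sf a},{\sf b})$ equals $e^{Dx/2}\widehat U_{n,m}$ times a factor independent of $x$.
\item[(iv)] Let $n\ge1$, $a\ne b$, and $\bar a_j\bar b_j\ne0$ for all $j\in[n;m]$. Then $h[U_{n,m}]$ does not solve $E_{VI}(\bbb')$ for any $\bbb'\in\C^4$.
\end{description}
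\end{Theorem}

{\bf Proof.} (i) and (ii). For $\widehat U_{n,m}$ we have $\kappa=1$ in Lemma \ref{term}. The first relation follows from \eqref{toda} with $k=4$, as in Remark 1. The second follows in the same way with $k=3$: the series $\tau_3^\mp$ correspond to $(n\pm2,m\mp1)$, and $B_{n+1}/B_{n-1}=4(b_3^2-\sigma^2)$. Part (ii) follows from Theorem 2 (i). This proves the claims for generic $b_1,b_2$. After clearing denominators they are polynomial identities in $b_1,b_2$, so they hold in general.

(iii) Masuda constructs a solution of the Hamiltonian system, in the variable ${\sf t}=\xi^2$, with parameters
$$(\theta_0,\theta_1,\theta_t,\theta_\infty)=({\sf b}-M+N,\ {\sf a}+M+N,\ {\sf a}-1,\ {\sf b}).$$
By \cite[(4.7), (4.21), (4.37)]{M}, its $\tau$--function is a constant multiple of
$$\tau_*=(\xi-1)^{b_2^2+1/2}(\xi+1)^{b_1^2+1/2}\,\xi^{-b_1^2-b_2^2-D-1/8}\,V_{M,N}(\xi).$$
His normalization \cite[(3.13), (3.14), (3.18)]{M} is ${\sf t}({\sf t}-1)\,d\log\tau_*/d{\sf t}={\sf h}+{\sf t}/2+e_1/4$. Here ${\sf h}$ is Okamoto's function, and $e_1=b_1^2+b_2^2+D+\frac14$. Put $\xi=e^x$, so that ${\sf t}=t/(t-1)$, and apply \eqref{sym}. We find that
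$$\tilde h=h\bigl[e^{-Dx/2}V_{M,N}(e^x)\bigr]$$
solves $E_{VI}$ with parameters $\bigl({\sf b}+\frac{N-M}2,\frac{N-M}2,b_2,-\frac{M+N+1}2\bigr)$. This is the equation in (ii).

The function $\tilde h$ is rational in $u$. Let $l$ and $l'$ be the orders of vanishing of $V_{M,N}$ at $\xi=1$ and $\xi=-1$. Then $\tilde h\sim-(b_2^2+l)t$ at $u=0$, and $\tilde h\sim-(b_1^2+l')t$ at $u=\infty$. For generic parameters these slopes differ, so $\tilde h''\not\equiv0$. Apply Theorem 2 (iii) at $u=0$, with $\sigma^2=b_2^2+l$. The condition $F(\nu)=0$ forces $l=0$, again by genericity. Then $\tilde h=h[\widehat U_{n,m}]$ by Lemma \ref{term}, which proves the claim.

(iv) Put $d_1=d(\{1\})>0$. The terms $I=\emptyset,\{1\}$ of \eqref{poly}, and their complements, give
\begin{align*}
h[U_{n,m}]&=-b_2^2\bigl(t-\tfrac12\bigr)-\frac{d_1a}{4b}+O(t^{-1})\qquad(u\to0),\\
h[U_{n,m}]&=-b_1^2\bigl(t-\tfrac12\bigr)-\frac{d_1b}{4a}+O(t^{-1})\qquad(u\to\infty).
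\end{align*}
Both are Laurent series in $1/t$. Since $a\ne b$, the function is not linear. Suppose it solved $E_{VI}(\bbb')$, and let $\varpi'$ be the product of the entries of $\bbb'$. Then it would satisfy \eqref{third}, and the terms of order $t$ would force $h'Z+\varpi'\to0$ at both points. This gives $\varpi'=d_1a/8$ and $\varpi'=d_1b/8$, a contradiction. \qed

Part (iii) is a combinatorial formula of the Noumi--Okada--Okamoto--Umemura type for the whole of Masuda's family, which is the kind of formula conjectured in \cite{N}. We know that conjecture only from the abstract of \cite{N} and have not compared the two term by term. If they agree, the formula is due to Noumi and the above is a proof of it.

\section{Examples}

The smallest case already shows where the unwanted term comes from. We have $\UU_{1,0}=A_1z+B_1w$ and
$$\UU_{1,1}=\bar b_3B_1^2w^4+2\bar b_3A_1B_1zw^3-2\bar a_3A_1B_1z^3w-\bar a_3A_1^2z^4 .$$
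Since $D_x^2\,\UU_{1,0}\circ\UU_{1,0}=(B_1^2-A_1^2)/2$, we get
$$\UU_{1,1}=\TT_3(\UU_{1,0})+(aB_1^2-bA_1^2)z^2w^2 .$$
The last term is $-ab(a-b)z^2w^2$ for $U_{1,0}$, and it is zero for $\widehat U_{1,0}$.

For the general solution ($\kappa=1$), the subsets $I$ with $|I|\in\{0,1,2\}+\Z\nu$ give, for generic $\nu$,
\begin{align*}
\tau={}&1-\frac{8\varpi}{\nu^2}\,u+\sum_\pm\frac{\eta_\pm u^{1\pm\nu}}{2(1\pm\nu)}
+\frac{2\nu^2F(1)+F(\nu)}{16\nu^2(1-\nu^2)^2}\,u^2\\
&-\sum_\pm\frac{4\varpi\,\eta_\pm u^{2\pm\nu}}{(1\pm\nu)(2\pm\nu)^2}+\cdots .
\end{align*}
The two constants of integration are $\nu$ and the point $(\eta_+,\eta_-)$ of the conic \eqref{eta}.

\end{document}
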